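\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}

\title{The Communication Complexity of Linear Systems: Elementary Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose $s$ servers hold linear equations in $d$ variables with $L$-bit
coefficients. Vempala, Wang and Woodruff showed that solving the system in the
coordinator model takes $\widetilde\Theta(d^2L+sd)$ bits of communication with
randomness and $\widetilde\Theta(sd^2L)$ bits without it, and that it takes
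$\widetilde\Theta(d^2L+s)$ bits in the blackboard model. We give a short,
self-contained proof of all of these bounds. It uses neither random matrices
nor set disjointness.

The hardest step of the original proof is a theorem of separate interest: an
$n\times n$ matrix whose entries are independent sums of $t$ random signs is
singular with probability $t^{-\Omega(n)}$. We no longer need this theorem, but
we also prove it in about a page, from Sperner's theorem and a one-step
recurrence.
\end{abstract}

\section{Introduction}

When the equations of a linear system are stored on many machines, the cost of
solving it is often dominated by the bits that the machines exchange. Two models
are commonly used to count these bits. In the \emph{coordinator model}, each of
the servers $P_1,\ldots,P_s$ has a private channel to a coordinator, who must
produce the answer. In the \emph{blackboard model}, every message is seen by
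everybody.

Vempala, Wang and Woodruff \cite{VWW} determined the complexity of this problem
in both models. Their theorem also supplies lower bounds for regression and
linear programming, and later work uses it as a benchmark \cite{GLPSWY}. Its
proof, however, needs substantial machinery. The $d^2L$ term comes from a
probabilistic construction that depends on a new bound for the singularity
probability of random integer matrices. That bound is proved by adapting
\cite{KKS,TV}: hyperplanes are sorted by discrete codimension and by degeneracy,
and a Fourier-analytic inequality of Hal\'asz type is applied. The $sd$ term is
imported from multiparty lower bounds for set disjointness \cite{PVZ,WZ}.

\begin{question}\label{q:comm}
Can the communication complexity of linear systems be determined from first
principles?
\end{question}

Avoiding the singularity bound would not make that bound any easier to
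understand, and it has other uses, for instance in coding theory \cite{KL}.
This leads to a second question.

\begin{question}\label{q:sing}
Does the singularity bound itself have a short elementary proof?
\end{question}

\paragraph{Related Work.}
We know of no proof of the full communication theorem other than the original.
For the singularity bound, the closest later works are the following. Karingula
and Lovett \cite{KL} proved a bound of $m^{-cn}$ for entries uniform in
$\{-m,\ldots,m\}$. They follow Rudelson and Vershynin \cite{RV}, and use nets,
spectral norm estimates, Esseen's inequality and least common denominators.
Hunter, Kwan and Sauermann \cite{HKS} gave a Fourier-free proof, valid also for
the permanent, of a bound $e^{-c_pn}$ for entries with point probabilities at
most $p$. They combine a theorem of Kesten \cite{Kes} with a multi-term
recursion over families of minors. Polavarapu \cite{Pol} extended this bound to
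every corank. Neither of the last two results states the growth
$c_p=\Omega(\log(1/p))$ that would be needed here.

\subsection{Our Contributions}

We answer both questions in the affirmative. The two proofs are independent of
each other. Apart from basic linear algebra and probability, they use only the
three textbook facts listed in Section~\ref{sec:facts}.

\subsubsection{Linear Systems}

Our first result is the linear systems theorem of \cite[Section 1.1.1]{VWW},
with the logarithmic factors written out.

\begin{theorem}\label{thm:main}
Let $s\ge2$ and $d,L\ge1$. The communication complexity of solving a linear
system is
\begin{enumerate}
\item $O(d^2L+(s+d)d\log(2dL))$ and $\Omega(d^2L+sd/\log(2d))$ for randomized
protocols in the coordinator model, and hence $\widetilde\Theta(d^2L+sd)$;
\item $\Theta(sd^2L)$ for deterministic protocols in the coordinator model;
\item $\Theta(d^2L+s)$ for both kinds of protocols in the blackboard model.
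\end{enumerate}
\end{theorem}

The randomized lower bound proved in \cite{VWW} is $\Omega(d^2L+sd/\log s)$.
Ours implies it: if $s\le d$ then $d^2L$ dominates, and otherwise
$\log(2d)=O(\log s)$.

\subsubsection{Random Matrices}

Let $\B_t$ denote a sum of $t$ independent uniform signs. Our second result is
\cite[Theorem 3.1]{VWW} with an explicit exponent.

\begin{theorem}\label{thm:sing}
For all $n,t\ge1$, an $n\times n$ matrix with independent entries distributed
as $\B_t$ is singular with probability at most $(17\,t^{-1/12})^n$. This is at
most $t^{-n/13}$ once $t$ exceeds an absolute constant.
\end{theorem}

A short additional argument gives the bound of \cite{KL} for uniform entries
when $m$ is sufficiently large (Theorem~\ref{thm:unif}).

\subsection{Our Techniques}

\subsubsection{Linear Systems}

As in \cite{VWW}, the lower bounds need $2^{\Omega(d^2L)}$ systems with distinct
solutions. We write them down explicitly. Half of the variables are forced to be
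the powers of $2^L$, and each of the others is then specified by its digits in
base $2^L$. Radix encodings of this kind were used by Chu and Schnitger
\cite{CS} for two-party matrix problems.

To gain the factor $s$ we examine one channel at a time, which is the
symmetrization idea of \cite{PVZ} also used in \cite{VWW}. For the $sd$ term we
let each equation assert the \emph{value} of an inner product. The standard
Hadamard matrix argument for inner products (Lindsey's lemma, see \cite{CG})
then takes the place of set disjointness.

The deterministic protocols, and the use of a random prime, are those of
\cite{VWW}. Their randomized protocol repeatedly sends random combinations of
equations to the coordinator. Ours sends a random solution of the equations
collected so far to a server, in the manner of Freivalds \cite{Fre}, and the
server answers with an input equation that it violates.

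\subsubsection{Random Matrices}

Kahn, Koml\'os and Szemer\'edi \cite{KKS} had the idea of comparing a random row
$X$ with a more concentrated vector $Y$, one that is $1/\delta$ times as likely
to lie in any given hyperplane. In \cite{KKS,TV,VWW} a hyperplane is fixed and
many rows are exchanged at once. One must then show that the new rows are
linearly independent inside that hyperplane, and this is why hyperplanes have to
be classified.

We exchange one row at a time and keep track only of whether the matrix is
singular. If a row lies in the span of the others, then replacing it by any
vector of that span leaves the matrix singular, whatever its rank. Except on an
event of tiny probability, a singular matrix has linearly many such rows. Each
exchange therefore gains a factor $O(\delta)$.

The other ingredients are known. Treating short dependencies separately and
averaging over the rows of a long one goes back to Koml\'os; see \cite{KKS,RV}.
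Using Kesten's inequality in place of Hal\'asz's, inside a recursion, is an idea
of \cite{HKS}. We need only a special case of that inequality, and we prove it
with the antichain argument of Erd\H{o}s \cite{Erd}.

\section{Preliminaries}

\subsection{Notation}

Logarithms are in base $2$, and $\widetilde\Theta$ hides factors polylogarithmic
in $sdL$. We write $\rank$ for rank over $\R$ and $\rank_p$ for rank over
$\F_p$. For a finitely supported real random variable $Z$, let
$Q(Z)=\max_x\Pr[Z=x]$.

\subsection{Models of Computation and Problem Settings}

We use the setting of \cite{VWW}. The rows of a matrix $[A~b]$, which has $d+1$
columns and integer entries in $[-2^L,2^L]$, are divided among the servers. A
protocol must output some $x\in\R^d$ with $Ax=b$, or report that there is none.
In the first case we say that it \emph{accepts}. Its \emph{cost} is the largest
total number of bits it ever sends. A randomized protocol must be correct with
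probability at least $0.99$ on each input. Our lower bounds allow public coins,
and our upper bounds use only private ones.

In the coordinator model a server speaks only when the coordinator calls on it.
Its message depends on its input, the coins, and the earlier bits on its
channel. In the blackboard model the board and the public coins determine who is
called on next, and they determine the output. Messages are nonempty and
self-delimiting.

We use the usual \emph{rectangle property} of the coordinator model. Fix the
coins, and suppose that two inputs produce the same transcript on the channel of
$P_i$. Give $P_i$ its part of the second input and give the other servers their
parts of the first. By induction on the messages, this channel still carries the
same transcript, and the output is the same as on the first input.

\subsection{Standard Facts}\label{sec:facts}

\begin{enumerate}
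\item (Chebyshev) The $j$-th prime is $O(j\log(2j))$.
\item (Sperner) A family of subsets of $\{1,\ldots,j\}$ in which no member
contains another has at most $\binom{j}{\lfloor j/2\rfloor}$ members.
\item For all $j\ge1$,
\begin{equation}\label{eq:binom}
\frac1{2\sqrt j}\le Q(\B_j)=2^{-j}\binom{j}{\lfloor j/2\rfloor}\le\frac1{\sqrt j}.
\end{equation}
\end{enumerate}

\section{Communication Complexity Lower Bounds for Linear Systems}

\subsection{The Hard Instance}

\begin{lemma}\label{lem:hard}
For some integer $\ell\ge d^2L/4$ there is a family $\mathcal H$ of $2^\ell$
linear systems in $d$ variables, with integer coefficients in $[-2^L,2^L]$, such
that each system has exactly one solution and no two have the same solution.
\end{lemma}

\begin{proof}
Let $q=2^L$ and $h=\lceil d/2\rceil$. Name $2h-1$ of the variables
$x_1,\ldots,x_{h-1},y_1,\ldots,y_h$. If a variable is left over, require it to
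be zero. Let $x_0$ stand for the constant $1$. For each
$U\in\{0,\ldots,q-1\}^{h\times h}$ take the system
\[
x_j=qx_{j-1}\quad(1\le j<h),\qquad\qquad
y_i=\sum_{j=1}^{h}U_{ij}x_{j-1}\quad(1\le i\le h).
\]
Its only solution has $x_j=q^j$, and the base-$q$ digits of $y_i$ form the
$i$-th row of $U$. So the solution determines $U$, and we may take $\ell=h^2L$.
\end{proof}

The next observation covers small values of $d$ and $L$ in all of the bounds
below.

\begin{lemma}\label{lem:s}
In either model, every randomized protocol has cost at least $s/2$.
\end{lemma}

\begin{proof}
Give every server the equation $x_1=0$. If the cost is less than $s/2$, then
there is a server which, with probability more than $1/2$, is never called on.
Change its equation to $x_1=1$. The runs in which it is not called on are
unaffected, so an infeasible system is accepted with probability more than
$0.49$, a contradiction.
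\end{proof}

\subsection{Deterministic Lower Bound}

Take a deterministic protocol in the coordinator model. For $H\in\mathcal H$,
let $\tau_i(H)$ be the transcript on the channel of $P_i$ when every server
holds $H$. This input is feasible, so it is accepted. If $\tau_i(H)=\tau_i(H')$,
then by the rectangle property the protocol also accepts when $P_i$ holds $H'$
and the others hold $H$. Then $H$ and $H'$ have a common solution, so $H=H'$.

Thus each map $\tau_i$ is injective. Fewer than $2^{\ell-1}$ binary strings have
length less than $\ell-1$, so the average length of $\tau_i(H)$ over
$H\in\mathcal H$ is at least $(\ell-1)/2$. Summing over $i$, the cost is at
least $s(\ell-1)/2$. With Lemma~\ref{lem:s}, this gives our first bound.

\begin{theorem}\label{thm:detlb}
Every deterministic protocol in the coordinator model has cost $\Omega(sd^2L)$.
\end{theorem}

\subsection{Randomized Lower Bounds}

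\paragraph{The $d^2L$ term.}
Take a protocol of cost $T$ in either model. Give $P_1$ a uniformly random
$H\in\mathcal H$, and give the other servers the equation $0=0$. Fix the coins
so that the protocol is correct for at least a $0.99$ fraction of $\mathcal H$.
It then has at least $0.99\cdot2^\ell$ different outputs. The output is
determined by the transcript on the channel of $P_1$, or by the board, and there
are fewer than $2^{T+1}$ of these. Hence $T\ge\ell-2$. With Lemma~\ref{lem:s} we
get $T=\Omega(d^2L+s)$.

\paragraph{The $sd$ term.}
Now take a protocol of cost $T$ in the coordinator model. By Lemma~\ref{lem:s}
we may assume that $d$ exceeds a large constant. Let $h=\lfloor d/2\rfloor$ and
$\varepsilon=1/(4h+4)$. Repeating the protocol and taking a majority vote gives
a protocol that decides feasibility with error at most $\varepsilon$ and has
cost $T'=O(T\log d)$.

Name $2h$ of the variables $x_1,\ldots,x_h,y_1,\ldots,y_h$. For $a\in\{0,1\}^h$
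and $0\le r\le h$, let $E(a,r)$ be the equation
\[
\ip ax=y_1+\cdots+y_r .
\]
Choose $u,a_1,\ldots,a_{s-1}\in\{0,1\}^h$ independently and uniformly. Give
$P_s$ the equations $x=u$ and $y=(1,\ldots,1)$, and for $j<s$ give $P_j$ the
equation $E(a_j,\ip{a_j}u)$. All coefficients lie in $\{-1,0,1\}$, and the
system is feasible. For some $i<s$, the channel of $P_i$ carries at most
$T'/(s-1)$ bits in expectation. Fix this $i$, write $a=a_i$, and let
$c=4T'/(s-1)$.

Consider the run in which $P_i$ holds $E(a,r)$ instead. Let $f_r=1$ if this run
accepts and uses at most $c$ bits on the channel of $P_i$, and let $f_r=0$
otherwise. By Markov's inequality, $\E[f_{\ip au}]\ge3/4-\varepsilon$. Given $a$
and $u$, each of the $h$ values $r\ne\ip au$ makes the system infeasible, so
$\E[f_r\mid a,u]\le\varepsilon$ for these values. Therefore
\begin{equation}\label{eq:corr}
\sum_{r=0}^h(-1)^r\,\E\big[(-1)^{\ip au}f_r\big]
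\ge\frac34-(h+1)\varepsilon=\frac12 .
\end{equation}

To bound each term from above, fix $r$, the coins, and all $a_j$ with $j\ne i$.
The input of $P_i$ now depends only on $a$, and the other inputs depend only on
$u$. By the rectangle property, $\{(a,u):f_r=1\}$ is a disjoint union of fewer
than $2^{c+1}$ sets of the form $V\times W$, one for each transcript. The matrix
$G=((-1)^{\ip au})_{a,u}$ satisfies $G^{\top}G=2^hI$, so each such set
contributes to the expectation at most
\[
4^{-h}\,\big|\mathbf 1_V^{\top}G\,\mathbf 1_W\big|
\le4^{-h}\,2^{h/2}\sqrt{|V||W|}\le2^{-h/2}
\]
in absolute value. Now \eqref{eq:corr} gives $(h+1)2^{c+1-h/2}\ge1/2$. Hence
$c=\Omega(d)$ and $T=\Omega(sd/\log d)$. We record the two bounds together.

\begin{theorem}\label{thm:randlb}
Every randomized protocol has cost $\Omega(d^2L+s)$ in the blackboard model and
$\Omega(d^2L+sd/\log(2d))$ in the coordinator model.
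\end{theorem}

\section{Communication Protocols for Linear Systems}

If a set $C$ of rows spans the row space of $[A~b]$, then the equations in $C$
have the same solution set as $Ax=b$, whether or not that set is empty. So it is
enough to collect such a set $C$.

\subsection{Deterministic Protocols}

Start with $C=\emptyset$. The servers take turns. On its turn, a server goes
through its rows and adds to $C$ each one that is outside the current span of
$C$. At most $d+1$ rows are ever added, and each takes $O(dL)$ bits. In the
coordinator model, $C$ is sent to each server and back. In the blackboard model
each added row is written once, and each server uses one more bit to end its
turn.

\begin{theorem}\label{thm:detub}
There are deterministic protocols of cost $O(sd^2L)$ in the coordinator model
and $O(d^2L+s)$ in the blackboard model.
\end{theorem}

\subsection{A Randomized Protocol}

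Let $K=(d+1)(L+d)$. The protocol is shown in Figure~\ref{fig:rand}.

\begin{figure}[!htb]
\begin{framed}
\begin{enumerate}
\item The coordinator sets $C=\emptyset$ and picks $p$ uniformly from the $200K$
smallest primes greater than $200(d+1)$.
\item For $i=1,\ldots,s$, repeat the following round until $P_i$ says ``done''.
\begin{enumerate}
\item The coordinator sends $P_i$ the prime $p$ and a fresh uniformly random
element $z$ of $\{z\in\F_p^{d+1}:\ip wz=0\text{ for all }w\in C\}$.
\item If $P_i$ has a row $w$ with $\ip wz\ne0$ in $\F_p$, it sends one such row
as an integer vector, and the coordinator adds it to $C$. Otherwise $P_i$ says
``done''.
\end{enumerate}
\item The coordinator solves the equations in $C$ over $\R$, or reports that
they are infeasible.
\end{enumerate}
\end{framed}
\caption{Collecting a spanning set of rows in the coordinator model}
\label{fig:rand}
\end{figure}

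Each row that is sent increases $\rank_p(C)$. So at most $d+1$ rows are sent,
and there are at most $s+d+1$ rounds. Apart from these rows, a round costs
$O(d\log p)=O(d\log(2dL))$ bits.

For correctness, fix a nonzero minor of $[A~b]$ of the largest possible order.
Its absolute value is at most $((d+1)2^L)^{d+1}\le2^K$, so it has at most $K$
prime factors. Hence $\rank_p([A~b])=\rank([A~b])$ except with probability at
most $1/200$.

Call a round \emph{critical} if, at its start, $P_i$ has a row $w$ outside the
span of $C$ over $\F_p$. In that case $\ip wz$ is uniform in $\F_p$, so $P_i$
says ``done'' with probability at most $1/p$. Call this outcome a \emph{miss}.
Every critical round that is not a miss increases $\rank_p(C)$, and no round is
critical once this rank is $d+1$. So the first miss, if there is one, occurs
among the first $d+1$ critical rounds. This has probability at most
$(d+1)/p\le1/200$. If there is no miss, then $C$ spans all rows over $\F_p$.
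Thus, with probability at least $0.99$,
\[
\rank(C)\ge\rank_p(C)=\rank_p([A~b])=\rank([A~b]),
\]
and $C$ spans the row space over $\R$. This establishes the last bound.

\begin{theorem}\label{thm:randub}
The protocol in Figure~\ref{fig:rand} is correct with probability at least
$0.99$ and has cost $O(d^2L+(s+d)d\log(2dL))$.
\end{theorem}

Theorems~\ref{thm:detlb}, \ref{thm:randlb}, \ref{thm:detub} and~\ref{thm:randub}
together prove Theorem~\ref{thm:main}.

\section{Singularity Probability}

We turn to Theorem~\ref{thm:sing}. We first reduce it to a comparison between
two random vectors, and then prove the comparison.

\subsection{Exchanging One Row at a Time}

\begin{lemma}\label{lem:swap}
Let $X,Y\in\R^n$ be finitely supported random vectors, each with independent
coordinates. Suppose that $Q(X_j),Q(Y_j)\le\delta$ for all $j$, and that
\[
\Pr[\ip vX=0]\le\delta\Pr[\ip vY=0]\qquad\text{for all nonzero }v\in\R^n .
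\]
Then a matrix whose rows are $n$ independent copies of $X$ is singular with
probability at most $(216\delta)^{n/3}$.
\end{lemma}

\begin{proof}
We may assume $\delta\le1/6$. Every proper subspace $W$ of $\R^n$ satisfies
\begin{equation}\label{eq:cmp}
\Pr[X\in W]\le\delta\Pr[Y\in W]
\end{equation}
and
\begin{equation}\label{eq:odl}
\Pr[X\in W],\ \Pr[Y\in W]\le\delta^{\,n-\dim W}.
\end{equation}
For \eqref{eq:cmp}, apply the hypothesis to a nonzero $v\in W^\perp$ that is
orthogonal to none of the finitely many values of $X$ and $Y$ outside $W$. Such
a $v$ exists because each of these values rules out only a proper subspace of
$W^\perp$. Inequality \eqref{eq:odl} is Odlyzko's observation \cite{Odl}: on
$W$, some $\dim W$ coordinates determine all the others, and we condition on
them.

Let $M_i$ be a matrix with independent rows, of which $i$ are copies of $Y$ and
$n-i$ are copies of $X$. Let $q_i$ be the probability that $M_i$ is singular,
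which does not depend on the order of the rows. We claim that
\begin{equation}\label{eq:rec}
q_i\le(8\delta)^{n/3}+3\delta\,q_{i+1}\qquad\text{for }0\le i<n/3 .
\end{equation}
If $M_i$ is singular, it has a minimal linearly dependent set $I$ of rows. Each
row of $I$ lies in the span of the other rows of $I$.

\begin{description}
\item[Case 1: $|I|\le2n/3$.] For a fixed index set of this size, \eqref{eq:odl}
shows that its last row lies in the span of its other rows with probability at
most $\delta^{n/3}$. There are at most $2^n$ index sets, so this case has
probability at most $(8\delta)^{n/3}$.

\item[Case 2: $|I|>2n/3$.] Call a row \emph{redundant} if it lies in the span of
the other $n-1$ rows. Since $i<n/3$, more than $n/3$ of the copies of $X$ are
redundant in this case. Fix one copy of $X$, and let $W$ be the span of the
other $n-1$ rows. It is always a proper subspace. Applying \eqref{eq:cmp}
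conditionally on those rows, with an independent $Y$, gives
\[
\Pr[\text{this row is redundant}]\le\delta\Pr[Y\in W]\le\delta\,q_{i+1}.
\]
The last step holds because $Y$ and those rows form a copy of $M_{i+1}$, which
is singular when $Y\in W$. By Markov's inequality, this case has probability at
most $n\delta q_{i+1}/(n/3)=3\delta q_{i+1}$.
\end{description}

This proves \eqref{eq:rec}. Apply it $\lceil n/3\rceil$ times, and use
$3\delta\le1/2$ and $q_{\lceil n/3\rceil}\le1$, to get
\[
q_0\le2(8\delta)^{n/3}+(3\delta)^{n/3}\le3(8\delta)^{n/3}
\le(216\delta)^{n/3}.\qedhere
\]
\end{proof}

\subsection{Sums of Random Signs}

We use two simple properties of $Q$. First, adding an independent random
variable cannot increase $Q$, as one sees by conditioning on it. Second, if $Z$
is the sum of two independent copies of a symmetric random variable with law
$\mu$, then $Q(Z)=\Pr[Z=0]$. Indeed, by the Cauchy--Schwarz inequality,
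$\Pr[Z=x]=\sum_y\mu(y)\mu(x-y)\le\sum_y\mu(y)^2=\Pr[Z=0]$.

The next lemma is the case of Kesten's inequality \cite{Kes} that we need.

\begin{lemma}\label{lem:kesten}
Let $Z_1,Z_2,\ldots$ be independent copies of a finitely supported symmetric
real random variable. Let $\rho=Q(Z_1)$ and $S_k=Z_1+\cdots+Z_k$. Then for all
$k\ge1$,
\[
\Pr[S_{k+1}=0]\le2\rho\left(\rho+\frac4{\sqrt k}\right).
\]
\end{lemma}

\begin{proof}
Since $Z_k$ and $Z_{k+1}$ play the same role in $S_{k+1}$,
\[
\Pr[S_{k+1}=0]\le2\Pr\big[Z_{k+1}=-S_k,\ |Z_{k+1}|\le|Z_k|\big]
\le2\rho\Pr\big[|S_k|\le|Z_k|\big],
\]
where in the last step we condition on $Z_1,\ldots,Z_k$. Let $N$ be the number
of indices $j\le k$ with $Z_j\ne0$ and $|S_k|\le|Z_j|$. By exchangeability,
$\Pr[|S_k|\le|Z_k|]\le\rho+\E[N]/k$. It remains to show that $\E[N]\le4\sqrt k$.

Condition on $|Z_1|,\ldots,|Z_k|$ and sort them as $a_1\ge\cdots\ge a_k$. Then
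$S_k$ is distributed as $\pm a_1\pm\cdots\pm a_k$ with independent uniform
signs. Take $j$ with $a_j>0$ and fix the signs of $a_{j+1},\ldots,a_k$. Turning
one of the first $j$ signs from minus to plus raises the sum by at least $2a_j$.
So the choices of these $j$ signs for which $S_k\in[0,a_j]$ form an antichain,
and the same holds for $[-a_j,0]$. Sperner's theorem and \eqref{eq:binom} give
$\Pr[|S_k|\le a_j]\le2/\sqrt j$. Hence
$\E[N]\le\sum_{j\le k}2/\sqrt j\le4\sqrt k$.
\end{proof}

\begin{corollary}\label{cor:cmp}
Let $k\ge2$ be even and let $t\ge k^2$. Let $X,Y\in\R^n$ have independent
coordinates distributed as $\B_t$ and $\B_k$, respectively. Then for all nonzero
$v\in\R^n$,
\[
Q(\ip vX)\le\frac{14}{\sqrt k}\,\Pr[\ip vY=0].
\]
\end{corollary}

\begin{proof}
Let the $Z_j$ be independent copies of $\ip vY$. Since $k$ is even, the second
property of $Q$ applies to both $Z_1$ and $S_k$. In particular
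$\rho=\Pr[\ip vY=0]$. Since $v\ne0$, the first property and \eqref{eq:binom}
give $\rho\le1/\sqrt k$. Since $t\ge k^2$, the variable $\ip vX$ is distributed
as $S_k$ plus an independent term. Therefore
\[
Q(\ip vX)\le Q(S_k)=\Pr[S_k=0]
\le2\rho\left(\frac1{\sqrt k}+\frac4{\sqrt{k-1}}\right)
\le\frac{14\rho}{\sqrt k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
The bound is trivial for $t<4$. Otherwise let $k$ be the largest even integer
with $k\le\sqrt t$, so that $k\ge\sqrt t/2$. By Corollary~\ref{cor:cmp} and
\eqref{eq:binom}, Lemma~\ref{lem:swap} applies with
$\delta=14/\sqrt k\le20\,t^{-1/4}$. Finally, $216\cdot20<17^3$.
\end{proof}

\subsection{Uniform Entries}

The same lemmas cover a vector $X$ with independent coordinates uniform in
$\{-m,\ldots,m\}$. Let $m\ge64$ and let $k\ge4$ be the largest even integer with
$k^3\le m$. Put $t=k^2$ and $\gamma=2t/(2m+1)\le1/k$.

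Add $\B_t$ to an independent uniform element of $\{-m+t,\ldots,m-t\}$. The sum
lies in $\{-m,\ldots,m\}$ and takes each value with probability at most
$1/((1-\gamma)(2m+1))$. So the uniform distribution on $\{-m,\ldots,m\}$ is a
mixture in which the law of this sum has weight $1-\gamma$. We may thus write
\[
X_j=\zeta_j+\eta_jX'_j,\qquad\text{and define}\qquad Y_j=\eta_jY'_j .
\]
Here $\eta_j\in\{0,1\}$ is zero with probability $\gamma$, the variables $X'_j$
and $Y'_j$ are distributed as $\B_t$ and $\B_k$, and the pairs
$(\zeta_j,\eta_j)$ and the variables $X'_j,Y'_j$ are all independent. Both
$Q(X_j)$ and $Q(Y_j)$ are at most $\gamma+1/\sqrt k\le2/\sqrt k$.

Suppose $v$ has $r\ge1$ nonzero coordinates. The vector $(\eta_jv_j)_j$ is zero
with probability $\gamma^r$. When it is nonzero, we condition on $\zeta$ and
$\eta$ and apply Corollary~\ref{cor:cmp} to it. This gives
\[
\Pr[\ip vX=0]\le\frac{14}{\sqrt k}\,\Pr[\ip vY=0]+k^{-r}.
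\]
The event $\ip vY=0$ occurs whenever $Y'$ vanishes on the support of $v$, so by
\eqref{eq:binom} it has probability at least $(2\sqrt k)^{-r}$. Hence
$k^{-r}\le(2/\sqrt k)^r\Pr[\ip vY=0]\le(2/\sqrt k)\Pr[\ip vY=0]$.
Lemma~\ref{lem:swap} now applies with $\delta=16/\sqrt k=O(m^{-1/6})$, and
yields the following.

\begin{theorem}\label{thm:unif}
For all $n\ge1$ and all $m$ above an absolute constant, an $n\times n$ matrix
with independent entries uniform in $\{-m,\ldots,m\}$ is singular with
probability at most $m^{-n/19}$.
\end{theorem}

\section{Discussion}

The systems in Lemma~\ref{lem:hard} are triangular with unit diagonal, so the
$d^2L$ term reflects only the length of an exact solution. Logarithmic factors
still separate the randomized upper and lower bounds in the coordinator model.
For random matrices, we have not tried to optimize the exponents. Karingula and
Lovett \cite{KL} conjectured a bound of $p^{cn}$ for every entry distribution
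with point probabilities at most $p$. We do not prove this: Lemma~\ref{lem:swap}
needs a comparison vector $Y$, and we have constructed one only for the two
families of distributions above.

\begin{thebibliography}{99}

\bibitem{CG} B.~Chor and O.~Goldreich. Unbiased bits from sources of weak
randomness and probabilistic communication complexity. \emph{SIAM J. Comput.}
17 (1988), 230--261.

\bibitem{CS} J.~I.~Chu and G.~Schnitger. The communication complexity of several
problems in matrix computation. \emph{J. Complexity} 7 (1991), 395--407.

\bibitem{Erd} P.~Erd\H{o}s. On a lemma of Littlewood and Offord. \emph{Bull.
Amer. Math. Soc.} 51 (1945), 898--902.

\bibitem{Fre} R.~Freivalds. Probabilistic machines can use less running time.
\emph{IFIP Congress}, 1977.

\bibitem{GLPSWY} M.~Ghadiri, Y.~T.~Lee, S.~Padmanabhan, W.~Swartworth,
D.~P.~Woodruff and G.~Ye. Improving the bit complexity of communication for
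distributed convex optimization. \emph{STOC}, 2024. arXiv:2403.19146.

\bibitem{HKS} Z.~Hunter, M.~Kwan and L.~Sauermann. Exponential anticoncentration
of the permanent. arXiv:2509.22577, 2025.

\bibitem{KKS} J.~Kahn, J.~Koml\'os and E.~Szemer\'edi. On the probability that a
random $\pm1$-matrix is singular. \emph{J. Amer. Math. Soc.} 8 (1995), 223--240.

\bibitem{KL} S.~R.~Karingula and S.~Lovett. Singularity of random integer
matrices with large entries. arXiv:2010.12081, 2020.

\bibitem{Kes} H.~Kesten. A sharper form of the
Doeblin--L\'evy--Kolmogorov--Rogozin inequality for concentration functions.
\emph{Math. Scand.} 25 (1969), 133--144.

\bibitem{Odl} A.~M.~Odlyzko. On subspaces spanned by random selections of $\pm1$
vectors. \emph{J. Combin. Theory Ser. A} 47 (1988), 124--133.

\bibitem{PVZ} J.~M.~Phillips, E.~Verbin and Q.~Zhang. Lower bounds for
number-in-hand multiparty communication complexity, made easy. \emph{SODA},
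2012.

\bibitem{Pol} A.~R.~Polavarapu. Exponential rank bounds for random matrices.
arXiv:2606.25204, 2026.

\bibitem{RV} M.~Rudelson and R.~Vershynin. The Littlewood--Offord problem and
invertibility of random matrices. \emph{Adv. Math.} 218 (2008), 600--633.

\bibitem{TV} T.~Tao and V.~Vu. On random $\pm1$ matrices: singularity and
determinant. \emph{Random Structures Algorithms} 28 (2006), 1--23.

\bibitem{VWW} S.~S.~Vempala, R.~Wang and D.~P.~Woodruff. The communication
complexity of optimization. \emph{SODA}, 2020. arXiv:1906.05832.

\bibitem{WZ} D.~P.~Woodruff and Q.~Zhang. When distributed computation is
communication expensive. \emph{DISC}, 2013.

\end{thebibliography}
\end{document}
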